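\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\CP{\mathbb{CP}}
\def\ch{\operatorname{ch}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}

\title{Loop rotation and Zoll contact forms on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha$ be a Zoll contact form for the standard contact structure on $S^{2n-1}$, and let $N$ be its space of Reeb orbits. We prove that the odd components of the Chern character of $N$ are those of $\CP^{n-1}$. No convexity is assumed. It follows that the Reeb flow is smoothly conjugate to the Hopf flow in dimension $7$, and that all Chern classes of $N$ are standard up to dimension $11$. The proof extracts $2$-adic congruences from the action of loop rotation on highly iterated orbits. We also show that, in every dimension, a domain with Zoll boundary is a symplectic ball as soon as the Hessian of its homogeneous Hamiltonian exceeds one half of the Hessian for the round ball with the same period.
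\end{abstract}

\maketitle

\section{Introduction}

Let $V=\R^{2n}$, $n\ge 2$, with its complex structure $J$, symplectic form $\omega=\langle J\cdot,\cdot\rangle$ and primitive $\lambda_x=\frac12\omega(x,\cdot)$. Up to isomorphism, every contact form for the standard contact structure on $S^{2n-1}$ is the restriction of $\lambda$ to a hypersurface
\[
\Sigma=H^{-1}(1),
\]
where $H:V\to\R$ is positively homogeneous of degree two, and smooth and positive away from the origin. The Reeb flow is the restriction of the flow $\varphi_t$ of $\dot x=J\nabla H(x)$. Throughout the paper we assume that $\Sigma$ is \emph{Zoll}: all orbits are closed, with the same minimal period, which we normalize to be $1$. The model is
\[
H_0(x)=\pi|x|^2,\qquad \varphi^0_t=e^{2\pi tJ}.
\]
The orbit space $N=\Sigma/S^1$ is a closed, simply connected symplectic manifold. Its symplectic class $h$ generates its cohomology ring, $H^*(N;\Z)=\Z[h]/(h^n)$.

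It is an open problem whether such a $\Sigma$ must be strictly contactomorphic to the round sphere, and whether the domain that it bounds must be a symplectic ball. See the introductions of \cite{MR} and \cite{AB}. One can separate two questions.
\begin{itemize}
\item \emph{Topology.} For $n\geq4$, the sphere $S^{2n-1}$ has infinitely many free smooth circle actions, distinguished by the Pontryagin classes of their quotients \cite{Hsiang,MY}. Which of them are Reeb flows of the standard contact structure, and which Chern classes can $N$ have?
\item \emph{Symplectic geometry.} For which $H$ is there a symplectomorphism taking $\{H\le1\}$ to a ball?
\end{itemize}
Our first result concerns the topology, and holds for all $n$ and all Zoll $\Sigma$.

\begin{thm}[proved in \S\ref{ss:proofA}]\label{t:A}
For every odd $i$ we have $\ch_i(TN)=n\,h^i/i!$. Equivalently, there is a polynomial $g$ with integer coefficients and $g(0)=1$ such that
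\begin{equation}\label{eq:cg}
c(N)=(1+h)^n\,g(h^2).
\end{equation}
\end{thm}

By \eqref{eq:cg}, the total Pontryagin class is
\begin{equation}\label{eq:pg}
p(N)=(1+h^2)^n\,g(-h^2)^2 .
\end{equation}
Thus the Pontryagin classes of $N$ determine its Chern classes. In low dimensions nothing is left undetermined.

\begin{cor}[proved in \S\ref{ss:low}]\label{c:low}
\leavevmode
\begin{enumerate}
\item The Reeb flow of every Zoll contact form of period $1$ on the standard contact $S^7$ is smoothly conjugate to the Hopf flow.
\item If $n\le 6$, then $c(N)=(1+h)^n$. On the standard contact $S^9$ and $S^{11}$, there are only finitely many smooth conjugacy classes of Zoll Reeb flows of period $1$.
\item For every $n$, if $N$ is homeomorphic to $\CP^{n-1}$, then $c(N)=(1+h)^n$. In particular, a symplectic form on $\CP^{n-1}$ whose Boothby--Wang bundle is the standard contact sphere has the standard Chern classes.
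\end{enumerate}
\end{cor}

Our second result answers the symplectic question under an explicit one-sided condition. Note that $\nabla^2H_0=2\pi I$.

\begin{thm}[proved in \S\ref{ss:proofB}]\label{t:B}
Suppose that $\nabla^2H>\pi I$ on $V\setminus\{0\}$. Then $\Sigma$ is strictly contactomorphic to the round sphere $H_0^{-1}(1)$, and there is a symplectomorphism of $V$ taking $\{H\le 1\}$ onto the ball $\{H_0\le1\}$.
\end{thm}

No upper bound on the Hessian, no control of higher derivatives and no symmetry is required.

These results fall short of a solution of the full uniqueness problem. Without the hypothesis of Theorem \ref{t:B} we do not obtain a strict contactomorphism, even for $n=4$. For $n\ge7$ we do not know whether $g$ can be non-constant.

\subsection{Related work}

For $n=2$, every star-shaped Zoll domain is a symplectic ball, by Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite[Proposition 4.3]{ABHS}. For $n=3$ the orbit space is a four-manifold, and Taubes' theory \cite{Taubes} is available. Neither method extends to higher dimensions. There the closest results that we know are the following two. Abbondandolo and Benedetti \cite{AB} prove that Zoll domains in a sufficiently small $C^3$-neighbourhood of the ball are symplectic balls. Theorem \ref{t:B} replaces this neighbourhood by a non-perturbative $C^2$ condition. Mazzucchelli and Radeschi \cite{MR} consider convex hypersurfaces all of whose Reeb orbits are closed, and show that the homology of the strata and the spectral invariants behave as for ellipsoids. Their main tool is equivariant perfectness, in the spirit of Radeschi and Wilking \cite{RW}.

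Several ingredients of our proofs are classical. We use the finite dimensional reduction of Amann, Conley and Zehnder \cite{AZ,CZ}. The use of sublevel sets of a homogeneous generating function on a sphere goes back to Givental \cite{Givental} and Th\'eret \cite{Theret}. The decomposition of the Hessian of an iterated orbit into twisted index forms is due to Bott \cite{Bott}. Restriction to the loops fixed by a cyclic group is a familiar device in equivariant Morse theory; see for instance \cite{Hingston,Viterbo}. What we add is that the resulting Euler classes, for all iterates of order $2^r$ together, determine \emph{rational} characteristic classes of $N$.

The products that appear are of the kind used to define the $2$-adic Gamma function. Bai, Pomerleano and Seidel \cite{BPS} conjecture that the $p$-adic Gamma class, which involves only odd Chern characters, governs a Frobenius structure on the quantum connection. Theorem \ref{t:A} fits that picture, but we use neither their conjecture nor holomorphic curves. The low dimensional computations resemble those of Libgober and Wood \cite{LW}. The inequality behind Theorem \ref{t:B} starts from the linear form of Clarke's dual action principle \cite{Clarke,Ekeland}.

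\subsection{Plan of the paper}

Section \ref{s:background} sets up the finite dimensional variational problem. Section \ref{s:euler} computes an equivariant Euler class in two ways and obtains a congruence. Section \ref{s:chern} deduces Theorem \ref{t:A} and Corollary \ref{c:low}. Section \ref{s:ball} proves Theorem \ref{t:B}.

\section{Variational background}\label{s:background}

\subsection{Conventions}

We write $S^1=\R/\Z$ and $\chi(t)=e^{2\pi it}$. Cohomology has integer coefficients, except in statements about Chern characters. We have $H^*_{S^1}(pt)=\Z[u]$ with $u=c_1(\chi)$. Equivariant bundles on $\Sigma$ are identified with bundles on $N$. The character $\chi$ gives a line bundle $\cL$ on $N$ with $c_1(\cL)=h$. For $H=H_0$ one has $TN\oplus\C\cong\cL^{\oplus n}$.

On $V_\C=V\otimes_\R\C$ we distinguish the scalar $i$ from $J$, and we extend the inner product to a Hermitian one. Put
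\[
G=-iJ,\qquad [a,b]=\langle Ga,b\rangle .
\]
This is a nondegenerate Hermitian form, preserved by real symplectic matrices. For real vectors $\xi,\eta$ we have
\begin{equation}\label{eq:krein}
[\xi+i\eta,\xi+i\eta]=-2\,\omega(\xi,\eta).
\end{equation}

Let $q$ be a quadratic or Hermitian form on $Z\oplus Z'$ whose restriction to $Z'$ is nondegenerate. Its \emph{reduction} $\bar q$ to $Z$ is the Schur complement: $\bar q(z)$ is the critical value of $q$ on $z+Z'$. The projection to $Z$ identifies $\ker q$ with $\ker\bar q$. If $q$ depends on a parameter, the derivative of $\bar q(z)$ is the derivative of $q$ evaluated at the critical point.

\subsection{Finite dimensional reduction}

The Hessian of $H$ is bounded, so $\nabla H$ is Lipschitz. Fix once and for all
\begin{itemize}
\item a common Lipschitz constant $L$ for $\nabla H$ and $\nabla H_0$,
\item an integer $C\geq1$ with $C^{-1}H_0\le H\le CH_0$, and put $R=4C^2$,
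\item an integer $m$ with $2\pi m>RL$.
\end{itemize}
These constants also serve for $H_0$. Objects built from $H_0$ will carry a superscript $0$.

Let $k\ge4$ be a power of $2$, and put $M=km$. Expand loops in $V$ as $x(t)=\sum_j e^{2\pi jtJ}x_j$, and let $E$ be the space of loops with $x_j=0$ for $|j|>M$. The circle acts by $x\mapsto x(\cdot+t)$, and the $j$-th mode is $n$ copies of $\chi^j$. For $0\le\tau\le Rk$ consider the action functional
\[
\cA_\tau(x)=\pi\sum_j j|x_j|^2-\tau\int_0^1H(x(t))\,dt
\]
on loops of class $H^{1/2}$.

\begin{lem}[\cite{AZ,CZ}]\label{l:reduction}
For each $v\in E$, the restriction of $\cA_\tau$ to $v+E^\perp$ has a unique critical point $x_\tau(v)$. The function $f_\tau(v)=\cA_\tau(x_\tau(v))$ has the following properties.
\begin{enumerate}
\item It is $S^1$-invariant and homogeneous of degree two in $v$. It has a locally Lipschitz derivative in $(\tau,v)$, and $\partial_\tau f_\tau(v)<0$ for $v\ne0$. It is smooth near every $(\tau,v)$ for which the loop $x_\tau(v)$ avoids the origin.
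\item The map $v\mapsto x_\tau(v)$ is a bijection from the critical points of $f_\tau$ to the $1$-periodic solutions of $\dot x=\tau J\nabla H(x)$. At a nonzero critical point, the Hessian of $f_\tau$ is the reduction to $E$ of the Hessian of $\cA_\tau$.
\item If $\tau H\le\tau'H_0$, then $f_\tau\ge f^0_{\tau'}$. The same holds with $H$ and $H_0$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
We recall the argument, since $H$ need not be twice differentiable at the origin. Let $\Pi$ be the projection to $E^\perp$. The equation for the critical point $v+w$ is
\[
w=\tau(-J\partial_t)^{-1}\Pi\,\nabla H(v+w).
\]
Since $\tau L<2\pi M$, the right side is a contraction in $L^2$. The solution lies in $H^1$, and as an element of $H^1$ it is a locally Lipschitz function of $(\tau,v)$. Where $v+w$ avoids the origin, the implicit function theorem in $H^1$ shows that it is smooth. The derivatives of $f$ are those of $\cA$ at $x_\tau(v)$. In particular $\partial_\tau f_\tau=-\int H(x_\tau(v))\,dt$. This gives (1) and (2).

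The same bound shows that $\cA_\tau$ is uniformly convex in the modes $j>M$ and uniformly concave in the modes $j<-M$. So $f_\tau(v)$ is a min-max value of $\cA_\tau$, which gives (3).
\end{proof}

\subsection{Critical manifolds}

Let $S(E)$ be the unit sphere of $E$, and put
\[
\Omega_\tau=\{v\in S(E): f_\tau(v)\le0\},\qquad 0<\tau<Rk .
\]
These sets increase with $\tau$. For an integer $l>0$, let $\Sigma_l$ denote $\Sigma$ with the action $t\cdot p=\varphi_{lt}(p)$. Its Borel construction is a circle bundle over $N\times BS^1$ with Euler class $\pm(h-lu)$. Hence
\begin{equation}\label{eq:layer}
H^*_{S^1}(\Sigma_l)=\Z[u]/\big((lu)^n\big),\qquad h=lu .
\end{equation}

\begin{lem}\label{l:morse}
If $[\tau,\tau']$ contains no integer, then $\Omega_\tau\subset\Omega_{\tau'}$ is an equivariant homotopy equivalence. For an integer $0<l<Rk$, the space $\Omega_{l+1/2}$ is obtained from $\Omega_{l-1/2}$, up to equivariant homotopy, by attaching the disc bundle of the negative bundle $\cN_l\to\Sigma_l$ of the Hessian of $f_l$. This bundle is orientable and has even rank.

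The same statements hold for the subspace $E'\subset E$ of even modes and the sets $\Omega'_\tau=\Omega_\tau\cap E'$. In that case only even $l$ contribute, and the bundle attached is the subbundle $\cN_l'\subset\cN_l$ fixed by $\frac12\in S^1$.
\end{lem}

\begin{proof}
On the part of $S(E)$ where $f_0>0>f_{Rk}$, the equation $f_{\tau(v)}(v)=0$ defines an invariant function $\tau(v)$ with locally Lipschitz derivative. There the sets $\Omega_\tau$ are its sublevel sets. By Euler's identity, $v$ is critical for this function exactly when it is critical for $f_{\tau(v)}$ on $E$. So the critical values are the integers $l$, and the critical set at level $l$ is $\Sigma_l$, parametrizing the loops $t\mapsto\varphi_{lt}(p)$ up to scale.

The function is smooth near $\Sigma_l$, and its Hessian is a positive multiple of the restriction of that of $f_l$. The kernel of the Hessian of $f_l$ has dimension $2n$, so it is the tangent space of the cone on $\Sigma_l$. Thus $\Sigma_l$ is a Morse--Bott critical manifold, and equivariant Morse theory \cite{Wasserman} applies. The bundle $\cN_l$ is orientable because $\Sigma$ is simply connected.

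For the parity we use the following fact from \cite{CZ,SZ}. Suppose that $\dot z=JA(t)z$ has monodromy $\Psi$ with $\det(I-\Psi)\neq0$. Then the reduction of $\int\langle-J\dot z-Az,z\rangle\, dt$ has Morse index $\frac12\dim E+\mu_{CZ}$, and $(-1)^{n-\mu_{CZ}}$ is the sign of $\det(I-\Psi)$.

Our fundamental solution $\Phi(t)=d\varphi_{lt}$ has $\Phi(1)=I$. Replace it by $\Phi(t)e^{-\varepsilon tJ}$. This subtracts the positive matrix $\varepsilon(\Phi\Phi^T)^{-1}$ from $A$, which does not change the Morse index for small $\varepsilon>0$. Now $\det(I-e^{-\varepsilon J})>0$ and $\frac12\dim E=n(2M+1)$, so the index is even.

Finally, $E'$ is the fixed space of $\frac12\in S^1$. The same arguments apply to the restriction of $f_\tau$ to $E'$, which is the reduced functional for loops of period $\frac12$.
\end{proof}

\section{Euler classes of iterated orbits}\label{s:euler}

\subsection{Overview}

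Write $\cN_k=\cN_k'\oplus\cN_k^{\mathrm{odd}}$, where $\frac12\in S^1$ acts by $-1$ on the second summand. We compute the equivariant Euler class of $\cN_k^{\mathrm{odd}}$ twice. The global topology of the sets $\Omega_\tau$ shows that it does not depend on $H$. Bott's decomposition expresses it through one bundle $W$ on $N$, which does not depend on $k$. The class lives in a group of order $k^n$, so each $k$ gives a congruence for the Chern classes of $W$.

\subsection{The global computation}

Put
\[
K_\tau=H^*_{S^1}(E,\Omega_\tau),\qquad K'_\tau=H^*_{S^1}(E',\Omega'_\tau).
\]
Let $E_{\le0}\subset E$ be the sum of the modes $j\le0$. For the round sphere, $f^0_\tau(v)=\pi\sum(j-\tau)|v_j|^2$. So for $\tau\notin\Z$ the set $\Omega^0_\tau$ retracts onto the unit sphere of the modes $j<\tau$, and $K^0_\tau$ is a free $\Z[u]$-module on one Thom class of even degree.

By Lemma \ref{l:reduction}(3), for small $\varepsilon$ we have
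\[
\Omega^0_\varepsilon\subset\Omega_{C\varepsilon}\subset\Omega^0_{C^2\varepsilon}\subset\Omega_{1/2}.
\]
Any two consecutive inclusions compose to an equivalence, so all three induce isomorphisms in equivariant cohomology. Therefore
\[
K_{1/2}=\Z[u]\cdot\Theta,\qquad K'_{1/2}=\Z[u]\cdot\Theta',
\]
where $\Theta$ and $\Theta'$ restrict to the Thom classes of $E_{\le0}$ and $E_{\le0}\cap E'$.

\begin{prop}\label{p:generators}
For $1\le l\le k$, the restriction $K_{l-1/2}\to K_{1/2}$ is injective, and its image is generated by
\[
\Theta_l=\prod_{0<j<l}(ju)^n\cdot\Theta .
\]
Up to sign, $\Theta_l$ restricts to the Thom class of $\cN_l$. In particular $\operatorname{rank}\cN_l=2n(M+l)$. For even $l$, the corresponding statements hold for $K'$, $\cN'_l$ and
\[
\Theta'_l=\prod_{0<j<l,\ j\text{ even}}(ju)^n\cdot\Theta',
\]
and $\operatorname{rank}\cN'_l=n(M+l)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:morse} and \eqref{eq:layer}, the module $P_l=H^*_{S^1}(\Omega_{l+1/2},\Omega_{l-1/2})$ is a copy of $\Z[u]/((lu)^n)$ generated by the Thom class of $\cN_l$. It is concentrated in even degrees. The sequence of the triple therefore reads
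\begin{equation}\label{eq:triple}
0\to K^{\mathrm{ev}}_{l+1/2}\to K^{\mathrm{ev}}_{l-1/2}\to P_l\to K^{\mathrm{odd}}_{l+1/2}\to K^{\mathrm{odd}}_{l-1/2}\to0 .
\end{equation}
In particular, restriction maps between half-integer levels are surjective in odd degrees.

Let $l\le k$, and put $\tau_1=C(k+1)+\frac12$ and $\tau_2=C^2(k+1)+C+\frac12$. Then $\tau_2<Rk$ and
\[
\Omega_{l+1/2}\subset\Omega^0_{\tau_1}\subset\Omega_{\tau_2}.
\]
The surjection $K^{\mathrm{odd}}_{\tau_2}\to K^{\mathrm{odd}}_{l+1/2}$ factors through the odd part of $K^0_{\tau_1}$, which is zero. Hence $K^{\mathrm{odd}}_{l+1/2}=0$, and \eqref{eq:triple} is a short exact sequence.

Suppose inductively that $K_{l-1/2}$ is free on $\Theta_l$. It surjects onto $P_l$, so $\Theta_l$ maps to a generator of the lowest degree part of $P_l$. That is the Thom class, up to sign. The kernel $K_{l+1/2}$ is then free on $(lu)^n\Theta_l$. The proof for $E'$ is the same, with $P_l$ replaced by zero for odd $l$.
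\end{proof}

\begin{cor}\label{c:euler}
In $H^*_{S^1}(\Sigma_k)=\Z[u]/((ku)^n)$ we have
\[
e(\cN_k^{\mathrm{odd}})=\pm\prod_{-M\le j<k,\ j\text{ odd}}(ju)^n .
\]
\end{cor}

\begin{proof}
Call the product $e_k$. Under restriction to $E'$, the class $\Theta$ goes to $\Theta'$ times the Euler class of the odd modes of $E_{\le0}$. By the formulas and the injectivity in Proposition \ref{p:generators}, it follows that $\Theta_k\in K_{k-1/2}$ goes to $e_k\Theta'_k\in K'_{k-1/2}$.

Now restrict this identity to the disc bundle of $\cN'_k$, relative to its boundary. The left side becomes $\pm e(\cN_k^{\mathrm{odd}})$ times the Thom class of $\cN_k'$. The right side becomes $\pm e_k$ times the same Thom class.
\end{proof}

\subsection{The bundle $W$}

For $p\in\Sigma$ put $A_p(s)=\nabla^2H(\varphi_s(p))$. For $\theta\in[0,1]$ and a $1$-periodic function $\eta$ with values in $V_\C$, put $\zeta(s)=e^{2\pi i\theta s}\eta(s)$ and
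\begin{equation}\label{eq:q}
q_{p,\theta}(\eta)=\int_0^1\langle-J\dot\zeta-A_p\zeta,\zeta\rangle\,ds
=\int_0^1\langle-J\dot\eta+2\pi\theta G\eta-A_p\eta,\eta\rangle\,ds .
\end{equation}
Let
\[
Z=\bigoplus_{\nu=-m}^{m-1}e^{2\pi i\nu s}V_\C .
\]
All other modes have $|\nu+\theta|\ge m$, and $2\pi m>L$. So $q_{p,\theta}$ is nondegenerate on their span, and has a reduction $\bar q_{p,\theta}$ to $Z$, which is smooth in $(p,\theta)$. These forms are invariant under the circle action
\[
\sigma\cdot(p,\eta)=\big(\varphi_\sigma(p),\eta(\cdot+\sigma)\big)
\]
on $\Sigma\times Z$.

All solutions of $\dot\zeta=JA_p\zeta$ are $1$-periodic. Hence $\bar q_{p,\theta}$ is nondegenerate for $0<\theta<1$. Its negative eigenspaces form an equivariant bundle on $\Sigma$, whose isomorphism class is independent of $\theta\in(0,1)$. We denote the resulting complex vector bundle on $N$ by $W$. It does not depend on $k$.

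\begin{lem}\label{l:W}
\leavevmode
\begin{enumerate}
\item As real equivariant bundles on $\Sigma_k$,
\[
\cN_k^{\mathrm{odd}}\cong\bigoplus_{0<a<k/2,\ a\text{ odd}}W\otimes\chi^a .
\]
The rank of $W$ is $2n(m+1)$.
\item $W\cong\overline W\otimes\cL^{-1}$.
\item There is a real vector bundle $Y$ on $N$ such that
\[
W\oplus(\cL^m)^{\oplus n}\cong (Y\otimes\C)\oplus\overline{TN}\oplus\C .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Hessian of $\cA_k$ at the loop $\varphi_{kt}(p)$ is
\[
\int_0^1\langle-J\dot z-kA_p(kt)z,z\rangle\, dt .
\]
Complexify it, and decompose under the stabilizer $\Z/k$. For $0<a<k$, the $a$-th summand consists of the loops $z(t)=e^{2\pi iat}\eta(kt)$, and on it the Hessian is $k\,q_{p,a/k}(\eta)$. Since $M=km$, such a loop lies in $E\otimes\C$ exactly when $\eta\in Z$. Rotation by $t$ shifts $(p,\eta)$ by $kt$ and multiplies $\eta$ by $\chi^a(t)$. So the $a$-th summand of $\cN_k\otimes\C$ is $W\otimes\chi^a$.

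The complexification of $\cN_k^{\mathrm{odd}}$ is the sum of the summands with $a$ odd. Conjugation exchanges $a$ and $k-a$, and $k/2$ is even. This gives the formula. By Proposition \ref{p:generators}, $\cN_k^{\mathrm{odd}}$ has real rank $nk(m+1)$. There are $k/4$ summands, which gives the rank of $W$.

(2) Conjugating $\zeta$ corresponds to the antilinear map $\eta\mapsto e^{-2\pi is}\bar\eta$. It preserves $Z$ and takes $q_{p,\theta}$ to $q_{p,1-\theta}$. The factor $e^{-2\pi is}$ has weight $\chi^{-1}$.

(3) We let $\theta$ tend to $0$. The kernel of $\bar q_{p,0}$ is the space of complex solutions of $\dot\eta=JA_p\eta$. Evaluation at $0$ identifies it with $V_\C$, with the circle acting through $d\varphi_\sigma$. By \eqref{eq:q}, the derivative $\partial_\theta\bar q_{p,\theta}$ at $\theta=0$ restricts on this kernel to the nondegenerate form $2\pi[\eta(0),\eta(0)]$. Hence
\[
W\cong W_-\oplus T,
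\]
where $W_-$ is the negative bundle of $\bar q_{p,0}$, and $T$ is a maximal invariant subbundle of $\Sigma\times V_\C$ on which $[\cdot,\cdot]$ is negative.

The symplectic bundle $\Sigma\times V$ is the sum of the contact distribution and the plane with invariant frame $(p,J\nabla H(p))$. So it descends to $TN\oplus\C$. By \eqref{eq:krein}, we may take $T$ to be the $(0,1)$-part for an invariant compatible complex structure. Thus $T\cong\overline{TN}\oplus\C$.

It remains to describe $W_-$. Reduce $q_{p,0}$ instead to $\widetilde Z=Z\oplus e^{2\pi ims}V_\C$. Both this space and the form are invariant under conjugation, so the negative bundle is $Y\otimes\C$ for a real bundle $Y$. Reduction can be done in stages. Hence $Y\otimes\C$ is the sum of $W_-$ and the negative bundle of the block $e^{2\pi ims}V_\C$ of the form on $\widetilde Z$.

This block is the reduction of the restriction of $q_{p,0}$ to the modes outside $Z$. That restriction stays nondegenerate when $A_p$ is scaled down to zero. At $A_p=0$ the block is $2\pi m[\cdot,\cdot]$, whose negative bundle is $(\cL^m)^{\oplus n}$.
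\end{proof}

Write $c(W)=\gamma(h)$, where $\gamma$ is an integer polynomial of degree less than $n$ with $\gamma(0)=1$. Let $\gamma^0$ be the corresponding polynomial for $H_0$. We denote the $2$-adic integers by $\Z_2$.

\begin{prop}\label{p:congruence}
For every power $k\ge4$ of $2$,
\begin{equation}\label{eq:congruence}
\prod_{0<a<k/2,\ a\text{ odd}}\frac{\gamma(k/a)}{\gamma^0(k/a)}\equiv1\pmod{k^n\Z_2}.
\end{equation}
\end{prop}

\begin{proof}
Let $\rho=2n(m+1)$. On $\Sigma_k$ we have $h=ku$, so Lemma \ref{l:W}(1) gives
\[
e(\cN_k^{\mathrm{odd}})=\pm\prod_a(au)^\rho\,\gamma(k/a).
\]
The exponent of $u$ is at least $n$, so this class lies in a copy of $\Z/k^n$. By Corollary \ref{c:euler}, it agrees up to sign with the class for $H_0$. The odd numbers $a$ are units, so \eqref{eq:congruence} holds up to sign. Its left side is $1$ modulo $4$, which fixes the sign.
\end{proof}

\section{Chern classes of the orbit space}\label{s:chern}

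\subsection{A $2$-adic estimate}

For a power $D\ge2$ of $2$ and an integer $i\ge1$, put
\[
S_i(D)=\sum_{0<a<D,\ a\text{ odd}}a^{-i}\in\Z_2 .
\]

\begin{lem}\label{l:sums}
$S_i(D)$ is divisible by $D/2$ in $\Z_2$. If $i$ is even, the quotient is a unit.
\end{lem}

\begin{proof}
We have $S_i(2)=1$. Expanding $(a+D)^{-i}$ gives
\[
S_i(2D)\equiv2S_i(D)-iD\,S_{i+1}(D)\pmod{D^2}.
\]
So $S_i(2D)\equiv2S_i(D)$ modulo $D$ for all $i$, and modulo $2D$ for even $i$. Both claims follow by induction.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}\label{ss:proofA}

Identify the cohomology rings of $N$ and $\CP^{n-1}$ by means of $h$, and put
\[
\Delta=\ch(W)-\ch(W^0)=\sum_{i<n}\Delta_ih^i .
\]
By Lemma \ref{l:W}(1), $\Delta_0=0$. By Lemma \ref{l:W}(2), $\Delta(h)=e^{-h}\Delta(-h)$. So if $\Delta\ne0$, the smallest $i$ with $\Delta_i\ne0$ is even. We claim that $i=n-1$.

Suppose that $i\le n-2$. Write
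\[
\log\big(\gamma(x)/\gamma^0(x)\big)=\sum_{j\ge1}\beta_jx^j .
\]
By Newton's identities, $j\beta_j\in\Z$ for all $j$, and $\beta_j=(-1)^{j-1}(j-1)!\,\Delta_j$ for $j<n$. Thus $\beta_i$ is the first nonzero coefficient. Take the $2$-adic logarithm of \eqref{eq:congruence}, with $k=2^r$:
\begin{equation}\label{eq:log}
\sum_{j\ge i}\beta_j\,k^j\,S_j(k/2)\in k^n\Z_2 .
\end{equation}

Let $v_2$ be the $2$-adic valuation. Since $i$ is even, Lemma \ref{l:sums} shows that the term $j=i$ has valuation exactly
\[
(i+1)r-2+v_2(\beta_i).
\]
A term with $j>i$ has valuation at least
\[
(j+1)r-2-\log_2j\ \ge\ (i+2)r-2-\log_2(i+1).
\]
For large $r$, the valuation of the sum is therefore that of its first term. Since $i+1<n$, this is less than $nr$ for large $r$. That contradicts \eqref{eq:log}, and proves the claim.

We conclude that $\Delta$ is either zero or a single term of even degree. So the odd Chern characters of $W$ and $W^0$ agree. The odd Chern characters of a complexified real bundle vanish. By Lemma \ref{l:W}(3), the odd Chern characters of $TN$ are therefore those of $T\CP^{n-1}$.

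Finally, $\log c(N)=\sum_j(-1)^{j-1}(j-1)!\,\ch_j(TN)$. So this statement is equivalent to the evenness of the integral class $c(N)(1+h)^{-n}$ as a polynomial in $h$, which is \eqref{eq:cg}.\qed

\subsection{Proof of Corollary \ref{c:low}}\label{ss:low}

Write $g(y)=1+g_1y+g_2y^2+\cdots$, keeping the terms with $2j\le n-1$. Part (3) follows from \eqref{eq:pg} and the topological invariance of rational Pontryagin classes \cite{Novikov}.

For the other parts, note that $\int_Nh^{n-1}=1$ and that $N$ has Euler characteristic $n$. So the top coefficient of \eqref{eq:cg} gives
\begin{equation}\label{eq:chi}
\sum_{j\ge1}\binom{n}{2j+1}g_j=0 .
\end{equation}
For $n\le4$ this already gives $g=1$.

\emph{The case $n=5$.} By \eqref{eq:chi}, $(g_1,g_2)=(s,-10s)$ with $s\in\Z$. By \eqref{eq:pg}, the coefficients of the Pontryagin classes are
\[
p_1=5-2s,\qquad p_2=10-30s+s^2 .
\]
The signature theorem says $7p_2-p_1^2=45$, that is, $s(3s-190)=0$. Hence $s=0$.

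\emph{The case $n=6$.} By \eqref{eq:chi}, $(g_1,g_2)=(3s,-10s)$ with $s\in\Z$. Let $X$ be the symplectic cut \cite{Lerman} obtained from $\{H\le1\}$ by collapsing the Reeb orbits on the boundary. It is a closed symplectic $12$-manifold. It contains $N$, whose normal bundle has first Chern class $h$ and whose complement is an open cell. Hence $H^*(X)=\Z[h]/(h^7)$, where $h$ is dual to $N$, and $X$ has signature $1$.

Restriction to $N$ is injective below the top degree, and $c(X)|_N=(1+h)c(N)$. So for some integer $g_3$,
\[
c(X)=(1+h)^7(1+g_1h^2+g_2h^4+g_3h^6).
\]
The Euler characteristic of $X$ is $7$. This gives $35g_1+21g_2+g_3=0$, so $g_3=105s$. The Pontryagin classes of $X$ then have coefficients
\[
p_1=7-6s,\qquad p_2=21-62s+9s^2,\qquad p_3=35-476s+123s^2 .
\]
The signature theorem $62p_3-13p_1p_2+2p_1^3=945$ becomes
\[
s\,(270s^2+3483s-23996)=0 .
\]
The second factor is nonzero modulo $3$. Hence $s=0$.

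It remains to pass from characteristic classes to flows. A free circle action is determined up to conjugacy by its quotient and its Euler class. For $n=4$, the manifold $N$ is a simply connected spin $6$-manifold with the cohomology ring and first Pontryagin class of $\CP^3$. By Wall's classification \cite{Wall}, there is a diffeomorphism $N\to\CP^3$ preserving $h$. This proves (1).

For $n=5,6$, the class $h$ defines a homotopy equivalence $N\to\CP^{n-1}$, which preserves the Pontryagin classes. In dimension at least five, there are only finitely many diffeomorphism types of closed simply connected manifolds with a given homotopy type and given rational Pontryagin classes \cite{Sullivan}. Each allows two choices of $h$. This proves (2).\qed

\section{The symplectomorphism to the ball}\label{s:ball}

In this section we assume that $\nabla^2H>\pi I$. We will show that the first Fourier coefficient of an orbit defines a diffeomorphism conjugating $\varphi_t$ to the Hopf flow, and that $\omega$ tames the complex structure pulled back by it.

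\subsection{An inequality for antiperiodic systems}

Call $\zeta$ \emph{antiperiodic} if $\zeta(t+1)=-\zeta(t)$.

\begin{lem}\label{l:ineq}
Let $B(t)$ be a smooth $1$-periodic family of positive definite real symmetric matrices. Suppose that $\dot\zeta=\mu JB\zeta$ has no nonzero antiperiodic solution for $0<\mu<1$. Let $\zeta:\R\to V_\C$ be an antiperiodic solution for $\mu=1$. For $0\le s\le1$ put
\[
T_s\zeta=\int_{-1/2}^{1/2}e^{-\pi it}\zeta(st)\,dt .
\]
Then
\[
[T_s\zeta,T_s\zeta]\ \ge\ \frac4{\pi^2}\,[\zeta(0),\zeta(0)] .
\]
\end{lem}

\begin{proof}
First take $s=1$. Write $\zeta=\sum_{\kappa\in\Z+1/2}\zeta_\kappa e^{2\pi i\kappa t}$ and $b_\kappa=[\zeta_\kappa,\zeta_\kappa]$. Then $T_1\zeta=\zeta_{1/2}$. Since $[\zeta(t),\zeta(t)]$ is constant, $\sum b_\kappa=[\zeta(0),\zeta(0)]$.

The operator $\mathcal D=-J\partial_t$ acts on the mode $\kappa$ as $2\pi\kappa G$, so it is invertible on antiperiodic functions. By hypothesis, the compact self-adjoint operator $B^{1/2}\mathcal D^{-1}B^{1/2}$ has no eigenvalue greater than $1$. Therefore
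\[
\langle \mathcal D^{-1}y,y\rangle_{L^2}\le\langle B^{-1}y,y\rangle_{L^2}
\]
for every antiperiodic $y$. Apply this to $y=e^{2\pi i\nu t}B\zeta=e^{2\pi i\nu t}\mathcal D\zeta$, with $\nu\in\Z$. The left side is $2\pi\sum\kappa^2b_\kappa/(\kappa+\nu)$, and the right side is $2\pi\sum\kappa b_\kappa$. Hence
\begin{equation}\label{eq:snu}
\sum_\kappa\frac{\kappa\nu}{\kappa+\nu}\,b_\kappa\ \ge0\qquad\text{for all }\nu\in\Z .
\end{equation}

For $\nu\ne0$, multiply \eqref{eq:snu} by the positive number $1/(\nu(\nu+\frac12))$, and sum over $\nu$. The double sum converges absolutely, since $\zeta$ is smooth. For $\kappa\in\Z+\frac12$ we have
\[
\sum_{\nu\in\Z}\frac1{(\nu+\frac12)(\nu+\kappa)}=
\begin{cases}\pi^2,&\kappa=\frac12,\\ 0,&\text{otherwise,}\end{cases}
\]
the second case by telescoping. The term $\nu=0$ equals $2/\kappa$. We obtain
\[
\frac{\pi^2}2\,b_{1/2}-2\sum_\kappa b_\kappa\ge0,
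\]
which is the claim for $s=1$.

Now let $\sigma$ be an increasing diffeomorphism of $\R$ with $\sigma(t+1)=\sigma(t)+1$. The hypotheses are preserved when $B$ and $\zeta$ are replaced by $\dot\sigma\cdot(B\circ\sigma)$ and $\zeta\circ\sigma$. Choose a sequence of such $\sigma$ converging pointwise to $t\mapsto st$ on $(-\frac12,\frac12)$. The general case follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}\label{ss:proofB}

For $0\le s\le1$ and $x\neq0$, define
\[
F_s(x)=\int_{-1/2}^{1/2}e^{-\pi(1+s)tJ}\,\varphi_{st}(x)\,dt .
\]
These maps are positively homogeneous of degree one, and
\[
F_0=\tfrac2\pi\operatorname{id},\qquad F_1\circ\varphi_t=e^{2\pi tJ}F_1 .
\]

\emph{Step 1: Lemma \ref{l:ineq} applies.} Fix $x\neq0$, and put
\[
A(t)=\nabla^2H(\varphi_t(x)),\qquad B(t)=e^{-\pi tJ}\big(A(t)-\pi I\big)e^{\pi tJ}>0 .
\]
The substitution $\zeta=e^{-\pi tJ}z$ identifies antiperiodic solutions of $\dot\zeta=\mu JB\zeta$ with periodic solutions of $\dot z=JA_\mu z$, where $A_\mu=\pi I+\mu(A-\pi I)$.

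Take $k=4$ in Section \ref{s:background}. For $0\le\mu\le1$, let $Q_\mu$ be the reduction to $E$ of the form $\int\langle-J\dot z-A_\mu z,z\rangle\,dt$. These forms are strictly decreasing in $\mu$. The form $Q_0$ has Morse index $2n(M+1)$ by inspection, and $Q_1$ has the same index by Proposition \ref{p:generators}. If $Q_\mu$ had a kernel for some $0<\mu<1$, the index of $Q_1$ would exceed that of $Q_0$. So $B$ satisfies the hypothesis of Lemma \ref{l:ineq}.

\emph{Step 2: taming.} For $v\in V_\C$, the function $\zeta_v(t)=e^{-\pi tJ}d\varphi_t(x)v$ is an antiperiodic solution for $\mu=1$. Write $Tv=T_s\zeta_v$. By Lemma \ref{l:ineq}, the Hermitian form
\[
\mathcal B(v,w)=[Tv,Tw]-\tfrac4{\pi^2}[v,w]
\]
is positive semidefinite. Let $P=(I+G)/2$ be the projection onto the eigenspace $J=i$. Then
\[
P\,dF_s(x)v=PTv,\qquad [Tv,Tv]=|PTv|^2-|(I-P)Tv|^2 .
\]
We claim that
\begin{equation}\label{eq:neg}
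v\ne0\ \text{ and }\ P\,dF_s(x)v=0\quad\Longrightarrow\quad[v,v]<0 .
\end{equation}
Indeed, suppose that $PTv=0$ and $[v,v]\ge0$. Then $\mathcal B(v,v)\ge0$ forces $Tv=0$ and $\mathcal B(v,v)=0$. So $v$ lies in the kernel of $\mathcal B$. Since $Tv=0$, this says that $[v,\cdot]=0$, and so $v=0$.

Real vectors satisfy $[v,v]=0$. Hence \eqref{eq:neg} shows that $dF_s(x)$ is invertible. Put $J_s=dF_s^{-1}\circ J\circ dF_s$. For real $\xi\ne0$, the vector $v=\xi+iJ_s\xi$ satisfies the hypothesis of \eqref{eq:neg}. By \eqref{eq:krein}, $\omega(\xi,J_s\xi)>0$. Thus $\omega$ tames $J_s$.

By Euler's identity, $F_s(x)=dF_s(x)x\ne0$. So $F_s$ induces a local diffeomorphism of the sphere of rays $S^{2n-1}$. This sphere is simply connected, and therefore $F_s$ is a diffeomorphism of $V\setminus\{0\}$.

\emph{Step 3: Moser's argument.} The forms
\[
\omega_{s,r}=(1-r)\,\omega+r\,F_s^*\omega,\qquad 0\le r\le1,
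\]
all tame $J_s$, so they are symplectic on $V\setminus\{0\}$. Define vector fields $X_{s,r}$ by $\iota_{X_{s,r}}\omega_{s,r}=\lambda-F_s^*\lambda$. They are homogeneous of degree one. So their flow $\vartheta_{s,r}$ in the variable $r$ exists on all of $V\setminus\{0\}$, and $\vartheta_{s,r}^*\omega_{s,r}=\omega$. Hence
\[
\psi_s=F_s\circ\vartheta_{s,1}
\]
is a smooth family of homogeneous symplectomorphisms of $V\setminus\{0\}$. The map $\psi_0$ is a positive scalar, so it is the identity.

Homogeneous symplectomorphisms preserve $\lambda$. It follows that for $s=1$ all the data above are invariant under $\varphi_t$. So $\psi_1$ conjugates $\varphi_t$ to $e^{2\pi tJ}$. Since $H=\lambda(J\nabla H)$, and likewise for $H_0$, we get
\[
H=H_0\circ\psi_1 .
\]
Thus $\psi_1$ restricts to a strict contactomorphism from $\Sigma$ to the round sphere.

Finally, the isotopy $\psi_s$ preserves $\lambda$, so it is generated by Hamiltonians that are homogeneous of degree two. Cut them off in a ball around the origin that is disjoint from all the sets $\psi_s(\{H\ge\frac12\})$. The time-one map is then a symplectomorphism of $V$ that agrees with $\psi_1$ on $\{H\ge\frac12\}$. It takes $\{H\le1\}$ onto $\{H_0\le1\}$.\qed

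\end{document}
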